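# Sharp error rates for the identification of the Weierstrass signal by chaotic self-sampling

Claude

*Autonomous unpublished manuscript*

**Abstract**. Berezowski and Lawnik proposed to identify a fast-changing signal $w$ by sampling it at the moments $t_{k+1}=w(t_k)$, and illustrated the method on the Weierstrass function. We prove that the method converges for almost every starting point and find its exact order of accuracy, for an explicit family of parameters containing their example. For Hölder exponent $\alpha$, the uniform error after $N$ samples has order $(\ln N/N)^{\alpha}$ inside the sampled window, but only $N^{-\alpha^2}$ on the whole window. Any feedback gain above one gives the faster rate on the whole original window. We also give Weierstrass signals for which the method fails from every starting point.

## 1 Introduction

A signal that is not band-limited cannot be recovered by the Nyquist–Shannon theorem. For such a signal, a sampling method is judged by the rate at which the reconstruction error tends to zero.

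Berezowski and Lawnik [1] proposed an adaptive method in which each measured value is the next sampling moment. They argued that the signal is completely reconstructed when the resulting sequence is chaotic, and supported this with a plot for the Weierstrass function with $a=0.5$, $b=571$. They gave no convergence proof or error estimate.

The error depends on the gaps between the samples. For independent samples, the largest gap was studied by Deheuvels [2]. For dynamical systems, the related cover times were studied in [3–5], for iterated function systems, piecewise smooth maps and $\psi$-mixing systems. These results do not apply directly to the iteration of a nowhere differentiable map, for which a suitable invariant measure must first be constructed.

The closest analytic results concern a single application of the Weierstrass function. Leclerc, Sabri and Sahlsten [6] proved Fourier decay of its occupation measure and obtained a smooth density for large $b$. For $a=1/2$ and decay of order $n$, the sufficient base they record is $2^{10^7n}$. Liu [7] proved nearly optimal upper bounds on the occupation measure for every base. Control of gaps also requires lower bounds at every level, and estimates for arbitrarily long orbits.

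This paper supplies those estimates. To our knowledge, it gives the first convergence theorem for the method of [1], with matching upper and lower error bounds.

**Notations**: $a,b$ – Weierstrass parameters, $\alpha$ – Hölder exponent, $q$ – feedback gain, $N$ – number of samples, $|E|$ – Lebesgue measure, $c,C$ – positive constants which may depend on the fixed data and change from line to line, $O(\xi^{-\infty})$ – a term that is $O(\xi^{-n})$ for every $n$.

## 2 Sampling method

Let $0<a<1$, let $b$ be an odd integer with $ab>1+3\pi/2$, and put

$$w(t)=\sum_{i=1}^{\infty}a^i\cos(\pi b^it),\qquad \alpha=\frac{\ln(1/a)}{\ln b},\qquad A=\frac{a}{1-a}.$$

For a gain $q\ge1$, the sampling moments are

$$t_{k+1}=q\,w(t_k),\qquad t_0\in J=[-qA,qA]. \tag{1}$$

The method of [1] is the case $q=1$.

Let $w_N$ be the piecewise linear interpolant of $w$ at $t_0,\dots,t_{N-1}$, constant beyond the extreme nodes. For a compact interval $K\subset J$ of positive length, put $\varepsilon_N(K)=\max_K|w-w_N|$. Let $G_N(K)$ be the length of the longest open subinterval of $K$ containing no node.

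Write $\bar a=\min(a,1/2)$. We assume that

$$\bar a^5b\ge16\qquad\text{or}\qquad \bar a^3b\ge C_0\ln b, \tag{2}$$

where $C_0\ge64$ is an absolute constant fixed in Lemma 3. The first condition holds for all $a\in[1/2,1)$ and $b\ge513$, hence for the example of [1]. The second holds for each fixed $\alpha<1/3$ and all large $b$.

**Theorem 1.** *Assume (2), and let $q\ge1$.*

*(i) Transformation (1) has a unique absolutely continuous invariant probability measure $\mu$. Its density $h$ is continuous, and positive in the interior of $J$. Correlations of $C^1$ observables decay exponentially.*

*(ii) For Lebesgue almost every $t_0$ and every compact interval $K$ of positive length in the interior of $J$,*

$$\lim_{N\to\infty}\frac{N\,G_N(K)}{\ln N}=\frac1{\min_Kh}, \tag{3}$$

*and, for all large $N$,*

$$c_K\left(\frac{\ln N}{N}\right)^{\alpha}\le\varepsilon_N(K)\le C_K\left(\frac{\ln N}{N}\right)^{\alpha}. \tag{4}$$

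*(iii) On the whole window the error has exact order $N^{-\alpha^2}$ in probability: for all $N\ge1$ and $u>0$,*

$$\mu\{\varepsilon_N(J)>uN^{-\alpha^2}\}\le Ce^{-cu^{1/\alpha^2}},\qquad \mu\{\varepsilon_N(J)<uN^{-\alpha^2}\}\le Cu^{1/\alpha^2}. \tag{5}$$

*For Lebesgue almost every $t_0$ and all large $N$,*

$$(N\ln^2N)^{-\alpha^2}\le\varepsilon_N(J)\le C\left(\frac{\ln\ln N}{N}\right)^{\alpha^2}. \tag{6}$$

By Lemma 1 below, interpolation at any $N$ nodes has error at least $c_KN^{-\alpha}$. Thus (4) is within a factor of order $(\ln N)^\alpha$ of the best choice of nodes. If $q>1$, then (4) applies to the entire original window $K=[-A,A]$.

## 3 Properties of $w(t)$ as Weierstrass function

We assume (2) in Sections 3 and 4. The substitution $x=bt/2$ turns (1) into $x_{k+1}=F(x_k)$ on $X=[-\kappa B,\kappa B]$, where

$$F=\kappa W,\qquad W(x)=\sum_{n=0}^\infty a^n\cos(2\pi b^nx),\qquad \kappa=\frac{qab}2,\qquad B=\frac1{1-a}.$$

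Put $\gamma=1/(ab)$ and $s=1/(ab-1)$. Condition (2) gives $\bar a^2b\ge128$, hence

$$\gamma\le1/256,\qquad 2\pi s\le\bar a/20,\qquad\kappa\ge128.$$

If $W_n$ is the sum of the first $n$ terms of $W$, then

$$W(x)=W_n(x)+a^nW(b^nx),\qquad |W_n'|\le2\pi s(ab)^n. \tag{7}$$

Also $W(0)=B$ and, since $b$ is odd, $W(x+1/2)=-W(x)$.

### 3.1 Oscillation and level crossings

**Lemma 1.** *Let $I\subset X$ be a compact interval of positive length.*

*(a) We have $|W(I)|\le C|I|^\alpha$, and $\max_I|W-P|\ge c|I|^\alpha$ for every affine function $P$.*

*(b) We have $F^k(I)=X$ for all large $k$.*

*(c) For $r>0$, $|\{x\in[0,1]:W(x)\ge B-r\}|\le Cr^{1/\alpha}$.*

*Proof.* (a) This is classical and needs only $ab\ge6$. The upper bound follows from (7) with $b^{-n}$ comparable to $|I|$.

On the grid $\frac12b^{-n}\mathbb Z$, the term $a^nW(b^nx)$ alternates between $\pm a^nB$, while $W_n$ changes by at most $\pi sa^n$ per step. So the increments of $W$ alternate in sign and have modulus at least $a^n$. Take the least $n\ge0$ with $2b^{-n}\le|I|$. Then $I$ contains three consecutive grid points, and their second difference gives $\max_I|W-P|\ge a^n/2\ge c|I|^\alpha$.

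(b) If $|I|<2$, this $n$ is positive and $|I|<2b^{1-n}$. Hence

$$|F(I)|/|I|\ge\kappa a^nb^{n-1}/2\ge a^2b/4>2.$$

Some iterate of $I$ therefore contains a period, and the next iterate is $X$.

(c) If $\frac12b^{-n-1}<|x|\le\frac12b^{-n}$, then $B-W(x)\ge a^n(1-\cos(\pi/b))\ge c|x|^\alpha$. Now use periodicity. ∎

Define $\rho_0$ by $a^{\rho_0}=\bar a/2$. Since $1/b<\bar a/2<a$, we have $1<\rho_0<1/\alpha$. A *cell of order $n$* is an interval $[jb^{-n},(j+1)b^{-n})$ with $j\in\mathbb Z$. The next lemma uses nested cells, in the spirit of [8].

**Lemma 2.** *If $W_n$ takes the value $y$ in a cell $Q$ of order $n$, then*

$$|\{x\in Q:|W(x)-y|\le r\}|\ge cb^{-n}(r/a^n)^{\rho_0},\qquad0<r\le a^n. \tag{8}$$

*For every $y$ with $d=B-|y|>0$,*

$$|\{x\in[0,1]:|W(x)-y|\le r\}|\ge cd^{1/\alpha}(r/d)^{\rho_0},\qquad0<r\le d. \tag{9}$$

*Proof.* Call a cell of order $k$ with left endpoint $z$ *good* if $\tau=a^{-k}(y-W_k(z))$ lies in $[-1,1]$. By (7), $Q$ is good. Again by (7), the $i$th subcell of a good cell is good if $|\tau-\cos(2\pi i/b)|\le a-2\pi s$. It is therefore enough that

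$$|\tau-\cos(2\pi i/b)|\le\delta:=0.95\,\bar a.$$

The set $\{\theta\in[0,\pi]:|\tau-\cos\theta|\le\delta\}$ is an interval. Its length is at least $2\delta$ if $|\tau|\le1-\delta$, and at least $\arccos(1-\delta)\ge\sqrt{2\delta}\ge2\delta$ otherwise. So every good cell has at least $2\delta b/\pi-2\ge\bar ab/2=a^{\rho_0}b$ good subcells.

The good cells of order $k$ in $Q$ thus have total length at least $b^{-n}a^{\rho_0(k-n)}$. On them $|W-y|\le(2+B)a^k$. Choosing the least $k$ with $(2+B)a^k\le r$ gives (8).

For (9), take the least $n\ge0$ with $Ba^n\le d$. The range of $W_n$ is $[-B+Ba^n,B-Ba^n]$, which contains $y$, and $b^{-n}\ge cd^{1/\alpha}$. Apply (8) with radius $\min(r,a^n)$. ∎

### 3.2 Fourier decay

We need a decay exponent greater than $\rho_0$. As in [6], we use a twisted transfer operator. We estimate it by counting tangencies, following the method of Tsujii [9, 10]. Put

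$$S_j(x)=\sum_{k=1}^m\gamma^{k-1}\sin\frac{2\pi(x+j)}{b^k},\qquad e_m=\sup_{x,v\in\mathbb R}\#\{0\le j<b^m:|S_j(x)-v|\le3\gamma^{m-1}\}.$$

**Lemma 3.** *There is $\Lambda<\bar a^2b/4$ such that $e_m\le C\Lambda^m$ for all $m$.*

*Proof.* Let $\theta_k=2\pi(x+j)/b^k$. Once the lowest $k-1$ base-$b$ digits of $j$ are fixed, the next digit selects $\theta_k$ modulo $2\pi$ from $b$ equally spaced angles. Put

$$\tau_0=v,\qquad\tau_k=(\tau_{k-1}-\sin\theta_k)/\gamma.$$

If $j$ is counted and $k\le m-3$, then

$$|\tau_k|\le(1-\gamma)^{-1}+3\gamma^{m-1-k}\le T:=1+2\gamma.$$

Up to a factor $b^3$, it suffices to count the digit sequences of length $m-3$ for which $\tau_k$ stays in $[-T,T]$. Call the admissible next values $\tau'$, counted with multiplicity, the *successors* of $\tau$.

Suppose first that $\bar a^5b\ge16$, so that $\sqrt\gamma\le\bar a^2/4$. For a successor, $\sin\theta$ lies in an interval of length $2\gamma T$. The corresponding angles form at most two arcs, of total length at most

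$$2\arccos(1-2\gamma T)=4\arcsin\sqrt{\gamma T}\le4.1\sqrt\gamma.$$

The number of successors is therefore at most

$$\Lambda:=0.66\,b\sqrt\gamma+2\le(0.165+1/64)\,\bar a^2b<\bar a^2b/4.$$

Now suppose that $\bar a^3b\ge C_0\ln b$. In the rest of this proof all constants are absolute. On $[-T,T]$ use the weight

$$\omega(\tau)=\big(\big|1-|\tau|\big|+\gamma\big)^{-1/2},\qquad 1/2\le\omega\le\gamma^{-1/2}.$$

Let $\gamma\le\delta\le2$. For successors with $|1-|\tau'||\le\delta$, the value $\sin\theta$ lies in two intervals of length at most $2\gamma\delta$, both within $2\gamma$ of $\tau$. The angles form at most four arcs. Their total length is at most $C\gamma\delta\,\omega(\tau)$ if $1-|\tau|\ge4\gamma$, and at most $C\sqrt{\gamma\delta}$ otherwise. In both cases it is at most $C\gamma\sqrt\delta\,\omega(\tau)$.

There are thus at most $C(a^{-1}\sqrt\delta\,\omega(\tau)+1)$ such successors. Summing over $\delta=2^l\gamma$ with weights $\delta^{-1/2}$ gives

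$$\sum_{\tau'}\omega(\tau')\le\Lambda\,\omega(\tau),\qquad\Lambda:=C\big(a^{-1}\ln b+\sqrt{ab}\big).$$

Hence there are at most $2\gamma^{-1/2}\Lambda^k$ admissible sequences of length $k$. Finally,

$$\frac{\Lambda}{\bar a^2b}\le C\left(\frac{\ln b}{\bar a^3b}+\frac1{\sqrt{\bar a^3b}}\right)<\frac14$$

if $C_0$ is large enough. ∎

Fix $\rho>\rho_0$ with $a^{2\rho}>\Lambda/b$, which Lemma 3 allows. Write

$$\hat g(\xi)=\int g(x)e^{-i\xi x}dx,\qquad\|g\|=\frac1{2\pi}\int|\hat g(\xi)|\,d\xi.$$

This norm dominates $\|g\|_\infty$, is submultiplicative, and is invariant under affine changes of variable. Let $\mathcal B$ be the Banach space of continuous functions on $\mathbb R$ that vanish outside $X$ and have $\|g\|<\infty$.

Fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$. Let $\mathcal G$ be the set of smooth real functions $\Gamma$ on $[0,1]$ with $|\Gamma^{(l)}|\le(2\pi)^ls$ for all $l\ge1$.

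**Lemma 4.** *For $g\in\mathcal B$, $\Gamma\in\mathcal G$ and $\xi\in\mathbb R$,*

$$\left|\int ge^{i\xi W}dx\right|\le\frac{C\|g\|}{(1+|\xi|)^{\rho}},\qquad\left|\int\varphi e^{i\xi(W+\Gamma)}dx\right|\le\frac C{(1+|\xi|)^{\rho}}. \tag{10}$$

*Proof.* We may assume $\xi\ge1$. Let $M(\xi)\le1$ be the supremum of $|\int_0^1fe^{i\xi W}dx|$ over trigonometric polynomials $f$ of period one with $\|f\|_2\le1$ and frequencies in an interval of length $2\xi$. In this proof, frequencies are measured in cycles per unit length. We first show that $M(\xi)\le C\xi^{-\rho}$.

Fix $m$ with $e_m/b^m\le a^{2\rho m}$, and suppose $\eta:=a^m\xi\ge1$. Let $f$ be as above, with frequencies in $[\nu_0-\xi,\nu_0+\xi]$. Writing $z_j=(x+j)/b^m$, we obtain from (7)

$$\int_0^1fe^{i\xi W}dx=\int_0^1(\mathcal Tf)e^{i\eta W}dx,\qquad\mathcal Tf(x)=b^{-m}\sum_{j=0}^{b^m-1}e^{i\xi W_m(z_j)}f(z_j).$$

*Frequencies of $\mathcal Tf$.* By (7) and repeated integration by parts, the frequencies of $e^{i\xi W_m}$ with modulus above $2s(ab)^m\xi$ contribute $O(\xi^{-\infty})$ in the uniform norm. Averaging over $j$ keeps the frequencies divisible by $b^m$ and divides them by $b^m$. So, up to $O(\xi^{-\infty})$ in $L^2$, the frequencies of $\mathcal Tf$ lie within $(2s+\gamma^m)\eta\le\eta$ of $\nu_0b^{-m}$.

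*Norm of $\mathcal Tf$.* Choose finitely many real $\zeta_l\in C_c^\infty(\mathbb R)$ with $\sum_l\sum_{n\in\mathbb Z}\zeta_l(x+n)^2=1$. Take their supports so short that $|S_j(x)-S_j(p_l)|\le\gamma^{m-1}$ on $\operatorname{supp}\zeta_l$, for some point $p_l$ and all $j$. Put

$$u_{lj}(x)=\zeta_l(x)e^{i\xi W_m(z_j)}f(z_j).$$

The phase $\xi W_m(z_j)$ has derivative $-2\pi\gamma\eta S_j(x)$, and its higher derivatives are $O(\xi)$. By integration by parts, up to $O(\xi^{-\infty})$ in $L^2(\mathbb R)$, the frequencies of $\zeta_le^{i\xi W_m(z_j)}$ lie within $2\gamma^m\eta$ of $-\gamma\eta S_j(p_l)$. The factor $f(z_j)$ is bounded by $\sqrt{2\xi+1}$ and has frequencies within $\gamma^m\eta$ of $\nu_0b^{-m}$.

Thus, up to $O(\xi^{-\infty})$, the spectrum of $u_{lj}$ lies in the interval with centre $\nu_0b^{-m}-\gamma\eta S_j(p_l)$ and radius $3\gamma^m\eta$. For fixed $l$, no point lies in more than $e_m$ of these intervals. Plancherel's theorem and the Cauchy–Schwarz inequality give

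$$\|\mathcal Tf\|_2^2=b^{-2m}\sum_l\Big\|\sum_ju_{lj}\Big\|_2^2\le b^{-2m}e_m\sum_{l,j}\|u_{lj}\|_2^2+O(\xi^{-\infty})\le\frac{e_m}{b^m}+O(\xi^{-\infty}).$$

*Conclusion.* These two facts yield $\xi^\rho M(\xi)\le\eta^\rho M(\eta)+O(\xi^{-1})$. Iterating, and summing a geometric series, gives $M(\xi)\le C\xi^{-\rho}$.

Let $\zeta\in C_c^\infty(\mathbb R)$ equal $1$ on $X$. Then $g(x)=\frac1{2\pi}\int\hat g(v)\zeta(x)e^{ivx}dv$. The periodization of $\zeta(x)e^{ivx}$ has Fourier coefficients $\hat\zeta(2\pi n-v)$, whose absolute sum is bounded uniformly in $v$. Applying the bound on $M$ to each character proves the first inequality in (10).

For the second, note that $|\Gamma'|\le\pi$. The Fourier coefficients of $\varphi e^{i\xi\Gamma}$ outside $[-\xi,\xi]$ therefore have absolute sum $O(\xi^{-\infty})$, uniformly over $\mathcal G$. The remaining part contributes at most $M(\xi)$. ∎

### 3.3 Positivity at every interior level

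By (10) and Fourier inversion, for $g\in\mathcal B$ the image of $g\,dx$ under $W$ has a density $L_g$. It belongs to the Hölder class $C^\beta$ for every $0<\beta<\rho-1$.

**Lemma 5.** *If $0\le g\in\mathcal B$ and $g>0$ on an open interval $I$, then $L_g>0$ in the interior of $W(I)$.*

*Proof.* Suppose that $L_g(y)=0$ at an interior point $y$ of $W(I)$. We show that such a zero would be too flat to be compatible with Lemma 2.

Choose $x',x''\in I$ with $W(x')<y<W(x'')$. Choose $0\le g_0\in C_c^\infty(I)$ equal to $1$ near the segment joining them. For large $n$, $W_n$ takes the value $y$ on this segment. By (8), for small $r$,

$$\int_{y-r}^{y+r}L_{g_0}\ge cr^{\rho_0}. \tag{11}$$

*Step 1: positions at which a cell has positive density.* For $u\in[0,1]$,

$$W\Big(\frac{j+u}{b^n}\Big)=W_n\Big(\frac j{b^n}\Big)+a^n\big(W(u)+\Gamma_{n,j}(u)\big), \tag{12}$$

where

$$\Gamma_{n,j}(u)=\sum_{k=1}^na^{-k}\Big(\cos\frac{2\pi(j+u)}{b^k}-\cos\frac{2\pi j}{b^k}\Big).$$

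These functions lie in $\mathcal G$, as does $\Gamma_*(u)=\sum_{k\ge1}a^{-k}(\cos(2\pi u/b^k)-1)$. If $n\ge m$ and $b^m$ divides $j$, the first $m$ terms agree, so $\|\Gamma_{n,j}-\Gamma_*\|_\infty\le4\pi s\gamma^m$.

Let $D_\Gamma$ be the continuous density of the image of $\varphi\,du$ under $W+\Gamma$. By (10) and dominated convergence, $\Gamma\mapsto D_\Gamma$ is continuous on $\mathcal G$ for the uniform norms. Choose $v_0$ with $D_{\Gamma_*}(v_0)>0$. Then $v_0=(W+\Gamma_*)(u_0)$ for some $u_0\in(0,1)$. By continuity, there are $m$, $\epsilon>0$ and an open interval $U\subset(0,1)$ around $u_0$ such that

$$D_{\Gamma_{n,j}}(v)>0\quad\text{if }n\ge m,\ \ b^m\mid j,\ \ u\in U,\ \ |v-W(u)-\Gamma_{n,j}(u)|\le\epsilon. \tag{13}$$

*Step 2: the level $y$ avoids these positions.* Take a smooth $\psi\ge0$ with period one, mean one and support in $b^{-m}U+\mathbb Z$. Put $g_n(x)=g_0(x)\psi(b^{n-m}x)$.

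Let $n$ be large, and suppose that $g_n(x)>0$ and $|W(x)-y|\le\epsilon a^n$. Then $x=(j+u)/b^n$ with $b^m\mid j$ and $u\in U$. Since $x\in\operatorname{supp}g_0$, we have $g\ge c$ on the cell of order $n$ containing $x$. By (12) and (13),

$$L_g(y)\ge c\gamma^nD_{\Gamma_{n,j}}\big(a^{-n}(y-W_n(j/b^n))\big)>0,$$

contrary to the assumption. Hence $L_{g_n}$ vanishes near $y$ for every large $n$.

*Step 3: passage to the limit.* The norms $\|g_n\|$ are bounded, because $\psi$ has an absolutely convergent Fourier series. By the Riemann–Lebesgue lemma, $\int g_ne^{i\xi W}\to\int g_0e^{i\xi W}$ for each $\xi$. By (10) and dominated convergence in the inversion formula,

$$L_{g_0}^{(k)}(y)=\lim_{n\to\infty}L_{g_n}^{(k)}(y)=0\qquad\text{for all integers }0\le k<\rho-1.$$

Choose a non-integer $\beta\in(\rho_0-1,\rho-1)$. Taylor's theorem gives $\int_{y-r}^{y+r}L_{g_0}=O(r^{1+\beta})$, which contradicts (11). ∎

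## 4 Distribution of the sampling moments

We prove Theorem 1 in the coordinate $x$, keeping the symbols $\mu,h,G_N$. The change of coordinate preserves (3) and affects the other estimates only by constant factors.

### 4.1 Invariant density

Let $\mathcal Lf$ be the density of the image of $f\,dx$ under $F$. This operator is positive, preserves integrals and does not increase the $L^1$ norm. By (10),

$$|\widehat{\mathcal Lf}(\xi)|\le\min\big(\|f\|_1,\ C\|f\|(1+|\xi|)^{-\rho}\big).$$

Since $\rho>1$, integration shows that $\mathcal L$ acts on $\mathcal B$ and

$$\|\mathcal Lf\|\le C\|f\|_1^{1-1/\rho}\|f\|^{1/\rho}. \tag{14}$$

We use three further properties.

- *The powers of $\mathcal L$ are bounded.* Indeed, (14) implies $\|\mathcal Lf\|\le\frac12\|f\|+C\|f\|_1$.
- *$\mathcal L$ is compact.* A bounded sequence $f_n$ in $\mathcal B$ has a subsequence converging weakly in $L^2(X)$. Along it, $\widehat{\mathcal Lf_n}$ converges pointwise, hence in $L^1$ by domination.
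- *If $0\le g\in\mathcal B$ is nonzero, then $\mathcal L^ng>0$ in the interior of $X$ for large $n$.* This follows by repeated use of Lemma 5, together with Lemma 1(b).

Let $f\in\mathcal B$ be real with $\int f=0$, and let $d=\lim\|\mathcal L^nf\|_1$. The sequence $\mathcal L^nf$ has a limit point $f_*\in\mathcal B$. It satisfies $\int f_*=0$ and $\|\mathcal L^nf_*\|_1=d$ for all $n\ge0$.

If $d>0$, choose nonzero smooth $g_\pm$ with $0\le g_\pm\le\max(\pm f_*,0)$. For large $n$, both $\mathcal L^ng_+$ and $\mathcal L^ng_-$ are positive in the interior of $X$. Therefore

$$d\le\|f_*-g_++g_-\|_1+\|\mathcal L^n(g_+-g_-)\|_1<\|f_*-g_++g_-\|_1+\|g_+\|_1+\|g_-\|_1=d,$$

which is impossible. So $d=0$, and $\mathcal L^nf\to0$ in $\mathcal B$ by (14).

On the functions of integral zero, the compact operator $\mathcal L$ thus has no eigenvalue of modulus at least one, so its spectral radius there is below one. Apply this to $\mathcal Lg-g$ for a probability density $g\in\mathcal B$. It follows that $\mathcal L^ng$ converges to an invariant density $h\in\mathcal B$, and that for some $\vartheta<1$,

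$$\Big\|\mathcal L^nf-h\int f\Big\|\le C\vartheta^n\|f\|,\qquad f\in\mathcal B. \tag{15}$$

Since $h=\mathcal L^nh$, it is positive in the interior of $X$. Uniqueness follows from (15), because $\mathcal B$ is dense in $L^1(X)$. Applying (15) to the product of $h$ and a $C^1$ function gives exponential decay of correlations. This proves (i). In particular, $\mu$ is equivalent to Lebesgue measure on $X$.

### 4.2 Probability of missing a short interval

From now on $x_0$ has law $\mu$. Put

$$\nu(E)=|\{x\in[0,1]:F(x)\in E\}|,\qquad Y_N(\chi)=\prod_{k=0}^{N-1}\big(1-\chi(x_k)\big).$$

We use the eigenvalue perturbation method of Keller and Liverani [11]. Here (14) makes the perturbation small in operator norm, uniformly in its location.

**Lemma 6.** *Fix $D>0$. Let $0\le\chi\le1$ be smooth, with $\|\chi\|\le D$ and support in at most two intervals of length $\delta\le\delta_0(D)$. Put $\eta=\delta^{1-1/\rho}$. There is $\lambda\in(0,1]$ such that, uniformly in $N$ and $\chi$,*

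$$\mathbb EY_N(\chi)=(1+O(\eta))\lambda^N,\qquad1-\lambda=\int\chi h+O(\eta\delta),\qquad1-\lambda\ge c\,\nu(\{\chi=1\}).$$

*Proof.* Put $\mathcal L_\chi f=\mathcal L((1-\chi)f)$. Then $\mathbb EY_N(\chi)=\int\mathcal L_\chi^Nh$, and (14) gives $\|\mathcal L_\chi-\mathcal L\|=O(\eta)$.

By (15) and the perturbation theory of a simple isolated eigenvalue [12, Ch. IV, §3], $\mathcal L_\chi$ has a simple eigenvalue $\lambda=1+O(\eta)$. It is real, because $\mathcal L_\chi$ commutes with conjugation. Its spectral projection $\Pi$ satisfies $\|\Pi h-h\|=O(\eta)$ and $\|\mathcal L_\chi^N(1-\Pi)\|\le C\vartheta_1^N$ for a fixed $\vartheta_1<1$. Therefore

$$\mathcal L_\chi^Nh=\lambda^N\Pi h+O(\eta\vartheta_1^N).$$

This proves the first formula, and also shows that $\Pi h\ge0$.

Put $\phi=\Pi h/\int\Pi h$, so that $\|\phi-h\|_\infty=O(\eta)$. Integrating $\lambda\phi=\mathcal L((1-\chi)\phi)$ gives $1-\lambda=\int\chi\phi$. This proves the second formula.

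One of the intervals $[-3,-2]$, $[0,1]$, $[3,4]$ misses $\operatorname{supp}\chi$. On it, $(1-\chi)\phi\ge c$, by the positivity of $h$. Since $F$ has period one and $\phi\ge0$, the eigenvalue equation gives $\int_E\phi\ge c\,\nu(E)$ for every Borel set $E$. Take $E=\{\chi=1\}$. ∎

In particular, if $\delta=O(\ln N/N)$, then with $\sigma=(1-1/\rho)/2$,

$$\mathbb EY_N(\chi)=\big(1+O(N^{-\sigma})\big)\exp\Big(-N\int\chi h\Big). \tag{16}$$

The cutoffs used below are translated and dilated copies of fixed profiles, or sums of two such copies. Their norms are therefore bounded.

### 4.3 Error inside the window

Put $h_K=\min_Kh$ and fix $0<\epsilon<1/4$.

*Upper bound for the gap.* Let $\ell=(1+\epsilon)\ln N/(h_KN)$. Consider the $O(N)$ intervals $I\subset K$ of length $\ell$ with left endpoint in $\epsilon\ell\mathbb Z$. Each supports a cutoff $\chi_I$ with $\int\chi_I\ge(1+\epsilon/2)\ell/(1+\epsilon)$. A gap longer than $(1+\epsilon)\ell$ contains some $I$, and then $Y_N(\chi_I)=1$. By (16),

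$$\mathbb P\{G_N(K)>(1+\epsilon)\ell\}\le CN\cdot N^{-1-\epsilon/2}=CN^{-\epsilon/2}. \tag{17}$$

*Lower bound for the gap.* Now let $\ell=(1-3\epsilon)\ln N/(h_KN)$. Fix a subinterval of $K$ on which $h\le(1+\epsilon)h_K$. Place in it at least $c/\ell$ cutoffs $\chi_i$ with disjoint supports of length at most $3\ell$, each equal to $1$ on an interval of length $\ell$ and with $\int\chi_i\le(1+\epsilon)\ell$.

Put $Z=\sum_iY_N(\chi_i)$. Since $(1+\epsilon)^2(1-3\epsilon)\le1-\epsilon$, formula (16) gives $\mathbb EZ\ge cN^\epsilon/\ln N$. We have $Y_N(\chi_i)^2\le Y_N(\chi_i)$, and $Y_N(\chi_i)Y_N(\chi_j)=Y_N(\chi_i+\chi_j)$ for $i\ne j$. So (16) also gives

$$\operatorname{Var}Z\le\mathbb EZ+CN^{-\sigma}(\mathbb EZ)^2.$$

If $Z>0$, some interval of length $\ell$ contains no sample. By Chebyshev's inequality,

$$\mathbb P\{G_N(K)<\ell\}\le CN^{-\epsilon}\ln N+CN^{-\sigma}. \tag{18}$$

The bounds (17) and (18) are summable along $N=\lceil(1+\epsilon)^j\rceil$. Apply the Borel–Cantelli lemma, use the monotonicity of $G_N$ in $N$, and let $\epsilon\to0$ along a sequence. This proves (3) for fixed $K$. Approximation by intervals with rational endpoints proves it for all $K$ at once.

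On each gap, $w_N$ is affine and takes values in the range of $w$ over the closed gap. Lemma 1(a) therefore gives

$$cG_N(K)^\alpha\le\varepsilon_N(K)\le CG_N(K')^\alpha \tag{19}$$

whenever $K'$ contains all gaps meeting $K$. Take a compact interval $K'$ in the interior of the window that contains a neighbourhood of $K$. By (3), it has this property for large $N$. This proves (4).

### 4.4 Error on the whole window

For small $\ell$, consider the intervals of radius $\ell$ centred at $\pm(\kappa B-i\ell)$, where $1\le i\le\kappa B/\ell$. Every gap longer than $5\ell$ contains one of them. Give each interval a cutoff supported in it and equal to $1$ on its middle half.

By (9), this middle half has $\nu$-measure at least $c\ell^{1/\alpha}i^p$, where $p=1/\alpha-\rho_0>0$. Lemma 6 gives

$$\mathbb P\{G_N(X)>5\ell\}\le C\sum_{i\ge1}\exp(-cN\ell^{1/\alpha}i^p).$$

If $N\ell^{1/\alpha}\ge1$, the sum is at most a constant times its first term. After adjusting the constants,

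$$\mathbb P\{G_N(X)>\ell\}\le C\exp(-cN\ell^{1/\alpha}). \tag{20}$$

This holds for all $\ell>0$. It is trivial when $N\ell^{1/\alpha}$ is bounded, and it extends from small $\ell$ by monotonicity, since $G_N(X)\le|X|$.

Conversely, $\mu\le C\nu$, because $\mu$ is invariant, $h$ is bounded and $F$ is periodic. If $G_N(X)<\ell$, some sample lies in $[\kappa B-\ell,\kappa B]$. By invariance and Lemma 1(c),

$$\mathbb P\{G_N(X)<\ell\}\le CN\ell^{1/\alpha}. \tag{21}$$

Combining (20) and (21) with (19) for $K=K'=X$ proves (5).

Finally take $N=2^j$. Use $\ell=(C_1\ln j/2^j)^\alpha$ in (20), with $C_1$ large, and $\ell=(2^jj^{3/2})^{-\alpha}$ in (21). Both bounds are summable. The Borel–Cantelli lemma, the monotonicity of $G_N$ and (19) give (6). Theorem 1 is proved. ∎

## 5 Example of $w(t)$ that is not identified

In [1], the method is justified by the infinite Lyapunov exponent attributed to every Weierstrass function with $ab>1+3\pi/2$. That condition is not sufficient, so Theorem 1 needs an additional hypothesis.

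**Proposition 2.** *Let $q=1$, let $b$ be odd, and let $ab\ge6$ be an even integer. If $2\pi^2a^3b^2\le1-a$, then $\inf_N\varepsilon_N(J)>0$ for every $t_0\in J$. This applies to $a=6/b$ for every odd $b\ge4271$.*

*Proof.* Put $u=2a^2/(1-a)$ and $I=[a-u,a+u]$. The hypothesis says that $a\pi^2b^2u\le1$. Since $ab$ is even, $\cos(\pi bt)=\cos(\pi b(t-a))$. For $t\in I$,

$$|w(t)-a|\le\frac{a\pi^2b^2u^2}2+\frac{a^2}{1-a}\le u.$$

Hence $w(I)\subset I$. The hypothesis also gives $a<1/3$, so $I\subset(0,\infty)$.

An orbit that never enters $I$ misses a neighbourhood of $a$, which is an interior point of $J$. An orbit that enters $I$ has only finitely many points in $[-A,0]$. In either case some subinterval of $J$ is never sampled, and Lemma 1(a) bounds the error from below.

For $a=6/b$, the hypothesis reads $b\ge432\pi^2+6$, and $432\pi^2+6<4270$. ∎

## 6 Concluding remarks

For the example $a=0.5$, $b=571$ of [1], self-sampling reconstructs the signal from almost every starting point. The error exponent is $\alpha\approx0.109$ inside $[-1,1]$ and $\alpha^2\approx0.012$ on the whole interval. The loss arises because the signal rarely comes close to its extreme values, so the ends of the window are rarely sampled. Any gain $q>1$ restores the exponent $\alpha$ on all of $[-1,1]$.

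For large $b$, Theorem 1 covers every exponent $\alpha<1/3$. Since $a^3b^2=b^{2-3\alpha}$, Proposition 2 gives failures with exponents arbitrarily close to any value in $(2/3,1)$. The intermediate range is not settled here. The results concern Weierstrass signals and exact arithmetic; no claim is made for rounded orbits or measured signals such as the ECG.
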